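\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the uniform bound for piecewise linear systems]
{A short proof of the uniform upper bound\\ for the number of limit cycles of planar
piecewise linear\\ differential systems with two zones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmona, Fern\'andez-S\'anchez, and Novaes proved that a planar piecewise linear
differential system with two zones separated by a straight line has at most eight limit
cycles. Xu and Yu have recently lowered this bound to its optimal value, three. We give a
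short, self-contained proof of the bound three, and hence of both theorems. We substitute
the Poincar\'e half-map of one zone into the differential equation satisfied by the
half-map of the other, and apply Rolle's theorem. After two differentiations the count
reduces to one elementary inequality, which holds whatever the type and the position of
the equilibria.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

In its second part, Hilbert's 16th Problem asks for a bound on the number of limit cycles
of a planar polynomial vector field in terms of its degree (see \cite{Ily}). For nonsmooth
vector fields the question is already nontrivial in degree one, that is, for the systems
\begin{equation}\label{sys}
\dot\x=\begin{cases}
A_L\x+\bb_L, & x_1\le 0,\\
A_R\x+\bb_R, & x_1\ge 0,
\end{cases}
\end{equation}
where $\x=(x_1,x_2)\in\R^2$, $A_j=(a^j_{kl})$ is a real $2\times2$ matrix, and
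$\bb_j=(b_1^j,b_2^j)\in\R^2$ for $j=L,R$. Trajectories are understood in the sense of
Filippov \cite{Fil}. A periodic solution is \emph{crossing} if it meets the line
$\Sigma=\{x_1=0\}$, and does so only at points where the two vector fields have nonzero
first components of the same sign. As in \cite{CFN}, a \emph{limit cycle} is an isolated
crossing periodic solution.

When \eqref{sys} is continuous there is at most one limit cycle, as conjectured by Lum and
Chua \cite{LC} in 1991 and proved by Freire et al.\ \cite{FPRT} in 1998. Discontinuous
systems can have more. Han and Zhang \cite{HZ} found two in 2010. In 2012, Huan and Yang
\cite{HY} observed three numerically, and Llibre and Ponce \cite{LP} proved that these
three exist. For upper bounds in particular families, see for instance \cite{CL} and the
references there.

The first bound valid for all systems \eqref{sys} was obtained in 2022 by Carmona,
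Fern\'andez-S\'anchez, and Novaes \cite{CFN}, who showed that there are at most $L^*\le 8$
limit cycles. Their proof uses the integral characterization of Poincar\'e half-maps from
\cite{CF}, Khovanski\u{\i}'s theory \cite{Kho}, B\'ezout's theorem, and an unfolding of
multiple cycles. In 2026, Xu and Yu \cite{XY} proved the optimal bound, three. They compare
the second derivatives of the two half-maps at points of equal slope. This comparison is
made separately in four parameter regimes, and the hardest one, that of two real foci,
needs a barrier function and several large rational identities.

The purpose of this note is to give a simpler proof of these results.

\begin{theorem}\label{main}
Every system \eqref{sys} has at most three limit cycles. In particular, the number of limit
cycles of \eqref{sys} has a uniform upper bound $L^*\le 8$.
\end{theorem}

Several ingredients come from earlier work. The reduction to scalar equations is a version
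of the Li\'enard canonical form of \cite{FPT}. The differential equation of a half-map is
due to \cite{CF}, and its sign and convexity properties to \cite{CFGN}. We derive them from
Wronskians and an energy identity, as is also done in \cite{XY}. Applying Rolle's theorem
to a first integral along a curve is Khovanski\u{\i}'s idea, brought to this problem in
\cite{CFN}. The midpoint coordinates and the preliminary reduction by convexity appear in
\cite{XY}, and the monotonicity of the function $g$ in Lemma \ref{key} is the counterpart
of the monotonicity of the function $\mathcal J$ in \cite[Section 4]{XY}.

Two things are new. First, we compare a half-map with \emph{its own translate}, and not
with the other half-map. The second zone then enters only through a first-order equation,
whose parameters are removed by differentiation, so no parameter regimes arise. Second, an
additional energy identity, \eqref{energy2} below, gives in one line the estimate needed
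for real foci. No result from the papers above is assumed.

Section \ref{sec:half} establishes the properties of half-maps that we need, and Theorem
\ref{main} is proved in Section \ref{sec:proof}.

\section{Poincar\'e half-maps in midpoint coordinates}\label{sec:half}

Fix $T,D,a\in\R$ and consider the equation
\begin{equation}\label{scalar}
\ddot x-T\dot x+Dx+a=0 .
\end{equation}
An \emph{arc} is a solution on an interval $[0,\tau]$ that is positive on $(0,\tau)$,
vanishes at both ends, and satisfies $u:=\dot x(0)>0$ and $v:=-\dot x(\tau)>0$. Let $U$ and
$V$ be the sets of values taken by $u$ and $v$, and suppose that they are nonempty. The
bijection $u\mapsto v$ is the \emph{half-map} of \eqref{scalar}. Put
\[
r=\frac{u+v}{2},\qquad m=\frac{v-u}{2},\qquad W(y)=Dy^2-aTy+a^2 .
\]
Reversing time changes $T$ to $-T$ and exchanges $u$ with $v$. Thus it preserves $r$ and
changes $m$ to $-m$.

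\begin{lemma}\label{half}
The sets $U$ and $V$ are open intervals, the half-map is analytic, and
\begin{equation}\label{ode}
W(u)>0,\qquad W(-v)>0,\qquad \frac{v\,dv}{W(-v)}=\frac{u\,du}{W(u)} .
\end{equation}
Moreover, $\sgn m=\sgn T$, and $Dm+aT\ge0$ if $T>0$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $U$ is open and $\tau,v$ are analytic in $u$. The
functions $\dot x$, $\ddot x$, and $\eta=\partial x/\partial u$ solve the homogeneous
equation, so their Wronskians are constant multiples of $e^{Tt}$. The Wronskian
$\ddot x^2-\dot x\dddot x=\ddot x^2-T\dot x\ddot x+D\dot x^2$ is positive at a maximum of
$x$, and it equals $W(\dot x)$ where $x=0$. Hence $W(-v)=e^{T\tau}W(u)>0$. The Wronskian
$\dot x\dot\eta-\ddot x\eta$ equals $u$ at $t=0$. At $t=\tau$ it equals $v\,dv/du$, because
there $\eta=-\dot x\,d\tau/du$ and $\dot\eta+\ddot x\,d\tau/du=-dv/du$. Hence
$v\,dv/du=e^{T\tau}u$, and \eqref{ode} follows.

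In particular, $U$ and $V$ are homeomorphic. To prove that they are intervals we may
therefore reverse time and assume $T\ge0$. Let $u_1<u<u_2$ with $u_1,u_2\in U$, and let $x$
be the solution with $x(0)=0$ and $\dot x(0)=u$. If $T^2\ge4D$, then $\eta>0$ for $t>0$, so
$x$ lies below the arc of $u_2$. If $T^2<4D$, then $x$ is periodic or oscillates with
unbounded amplitude. In both cases $x$ has a first positive zero. There $\dot x\neq0$,
since in the half-plane $\{(x,\dot x):x\ge0\}$ the arc of $u_1$ separates $(0,u)$ from the
origin. Thus $u\in U$.

Finally, put $f=Dx+a$ and $y=\dot x-Tx$, so that $\dot y=-f$. Integrating over an arc, we
get
\begin{align}
\tfrac{d}{dt}\big(\dot x^2+Dx^2+2ax\big)=2T\dot x^2
&\quad\Longrightarrow\quad 2rm=T\int_0^\tau\dot x^2\,dt,\label{energy1}\\
\tfrac{d}{dt}\big(f^2+Dy^2-2aTy\big)=2Tf^2
&\quad\Longrightarrow\quad 2r(Dm+aT)=T\int_0^\tau f^2\,dt.\label{energy2}
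\end{align}
These identities give the last two assertions.
\end{proof}

Since $dv/du>0$, the variable $r$ ranges over an open interval $J$, and $m$ is an analytic
function of $r\in J$ with $|m|<r$ and $|m'|<1$. From now on, primes denote derivatives with
respect to $r$.

To write \eqref{ode} in these coordinates, let $z$ be any smooth function of $r$ with
$|z|<r$, and define
\[
q=r^2-z^2,\qquad E[z]=a^2\,\frac{z+rz'}{q}+D(rz'-z)-aT .
\]
For $u=r-z$ and $v=r+z$ we have $uv=q$, $\,vv'-uu'=2(z+rz')$, and $uv'-vu'=2(rz'-z)$.
Therefore
\begin{equation}\label{E}
vv'\,W(u)-uu'\,W(-v)=2q\,E[z].
\end{equation}
Also, since $2z'q-(z+rz')q'=-2rz(1-z'^2)$,
\begin{equation}\label{dE}
E[z]'=rz''\Big(D+\frac{a^2}{q}\Big)-\frac{2a^2rz(1-z'^2)}{q^2}.
\end{equation}

\begin{lemma}\label{convex}
On $J$, with $q=r^2-m^2$, we have $a^2+Dq>0$ and
\begin{align}
r(a^2+Dq)\,m'&=q(Dm+aT)-a^2m,\label{m1}\\
q(a^2+Dq)\,m''&=2a^2m(1-m'^2).\label{m2}
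\end{align}
In particular, $\sgn m''=\sgn(a^2T)$.
\end{lemma}

\begin{proof}
We have $2r(a^2+Dq)=vW(u)+uW(-v)>0$. By \eqref{ode} and \eqref{E}, $E[m]=0$, which is
\eqref{m1}. Then \eqref{dE} gives \eqref{m2}. The sign of $m''$ follows because
$\sgn m=\sgn T$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We begin with the inequality on which the count rests. It involves a single half-map.

\begin{lemma}\label{key}
Assume $a\ne0$ and $T>0$, so that $m>0$ and $\lambda:=2(1-m'^2)/m''>0$. For a constant
$b\ge0$, put
\[
z=m+b,\qquad q=r^2-z^2,\qquad \Phi_b=\frac{\lambda z}{q^2}-\frac1q .
\]
Then $\Phi_0$ is constant. If $b>0$, then $\Phi_b'<0$ at every $r\in J$ where $z<r$.
\end{lemma}

\begin{proof}
Write $\sigma=m'=z'$. For $b=0$, identity \eqref{m2} reads $\lambda=q(a^2+Dq)/(a^2m)$, that
is, $\Phi_0=D/a^2$. Multiplying \eqref{m1} by $q/(a^2mr)$ and using $Dm+aT\ge0$, we also
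obtain
\begin{equation}\label{slope}
\lambda\sigma\ge-\frac{r^2-m^2}{r}>-r .
\end{equation}

For any $b$ we have $q'=2r-2z\sigma$ and $q'/q=(1-\sigma)/(r-z)+(1+\sigma)/(r+z)$. Hence
\[
\frac{q^2}{z}\,\Phi_b'
=\lambda'+\frac{\lambda\sigma+q'}{z}-2\lambda\frac{q'}{q}
=\lambda'-2\sigma+g(z),
\]
where, for fixed $r$,
\[
g(s)=\frac{2r+\lambda\sigma}{s}-\frac{2\lambda(1-\sigma)}{r-s}
-\frac{2\lambda(1+\sigma)}{r+s},\qquad 0<s<r .
\]
Neither $\lambda$, $\sigma$, nor $g$ depends on $b$. Since $\Phi_0'=0$, it follows that
\[
\frac{q^2}{z}\,\Phi_b'=g(m+b)-g(m).
\]
So it suffices to show that $g$ is strictly decreasing. As $\lambda(1-\sigma)>0$ and
$0<r-s<r+s$,
\[
-\frac{dg}{ds}
=\frac{2r+\lambda\sigma}{s^2}+\frac{2\lambda(1-\sigma)}{(r-s)^2}
-\frac{2\lambda(1+\sigma)}{(r+s)^2}
>\frac{2r+\lambda\sigma}{s^2}-\frac{4\lambda\sigma}{(r+s)^2}.
\]
The right-hand side is positive: by \eqref{slope} if $\sigma\le0$, and because $r+s>2s$ if
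$\sigma>0$.
\end{proof}

Next we express the closing condition for \eqref{sys} in midpoint coordinates. Suppose that
\eqref{sys} has a crossing periodic solution. The two affine functions $a_{12}^jx_2+b_1^j$,
$j=L,R$, are then both positive at one point of $\Sigma$ and both negative at another, so
$a_{12}^La_{12}^R>0$. Changing $x_2$ to $-x_2$ if necessary, we may assume $a_{12}^j<0$.

In zone $j$ put $x=|x_1/a_{12}^j|$, and in the right zone reverse time. Then $(x,\dot x)$
are affine coordinates on each zone, and $\dot x=x_2-\beta_j$ on $\Sigma$, where
$\beta_j=-b_1^j/a_{12}^j$. By the Cayley--Hamilton theorem, $x$ satisfies an equation
\eqref{scalar} in each zone, with $T_L=\tr A_L$, $T_R=-\tr A_R$, $D_j=\det A_j$, and some
constants $a_j$. We attach the index $j$ to the corresponding objects of Section
\ref{sec:half}.

An arc of zone $j$ joins the points $x_2=\beta_j+u$ and $x_2=\beta_j-v$ of $\Sigma$. These
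bound a segment of length $2r$ with midpoint $\beta_j-m_j(r)$. Both half-maps are
increasing, hence so is the full return map, and its periodic points are fixed points. A
crossing periodic solution thus consists of one arc from each zone, with the same
endpoints. Consequently, the crossing periodic solutions correspond to the zeros of
\[
\delta(r)=m_L(r)+b-m_R(r),\qquad r\in J_L\cap J_R,\qquad b=\beta_R-\beta_L,
\]
and distinct limit cycles give distinct isolated zeros.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\delta$ has four isolated zeros $r_1<r_2<r_3<r_4$. If
$a_L^2a_R^2T_LT_R\le0$, then by Lemma \ref{convex} $\delta''$ vanishes either identically
or nowhere, which is impossible. So $a_La_R\neq0$ and $T_LT_R>0$. Reversing time in both
equations \eqref{scalar} and changing $b$ to $-b$ replaces $\delta$ by $-\delta$. So does
exchanging the indices $L,R$ and changing $b$ to $-b$. We may therefore assume that
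$T_L,T_R>0$ and $b\ge0$.

Let $z=m_L+b$ on $I=[r_1,r_4]$. The functions $r-z$ and $r+z$ are increasing, and at the
ends of $I$ they agree with $r-m_R$ and $r+m_R$. Hence they take their values in $U_R$ and
$V_R$, respectively. In particular, $0<z<r$ on $I$.

By \eqref{ode}, there are primitives $F$ of $u/W_R(u)$ on $U_R$ and $G$ of $v/W_R(-v)$ on
$V_R$ such that $G(r+m_R)=F(r-m_R)$. Both are strictly increasing, so
\[
H(r)=G(r+z)-F(r-z)
\]
has the same sign as $z-m_R=\delta$. Thus $H$ has four zeros in $I$ and does not vanish
identically. By \eqref{E}, $H'$ is the product of $E_R[z]$ and a positive function. By
Rolle's theorem, $E_R[z]$ has at least three zeros in $I$ and does not vanish identically.
In turn, $E_R[z]'$ has at least two zeros in $I$ and does not vanish identically.

On the other hand, \eqref{dE} gives
\[
E_R[z]'=r\,m_L''\,\big(D_R-a_R^2\,\Phi_b\big),
\]
where $m_L''>0$ and $\Phi_b$ is the function of Lemma \ref{key} for the equation with index
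$L$. By that lemma, $\Phi_b$ is constant or strictly decreasing on $I$. So $E_R[z]'$ either
vanishes identically or has at most one zero. This contradiction proves the theorem.
\end{proof}

\end{document}
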